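\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Res}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\title{The exact order of optimal camouflaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The index of visibility of a mirror body is the mean squared deflection of the light rays falling on it. Plakhov and Roshchina estimated this index from below for bodies that fill a fraction $a$ of the unit ball in $\R^d$. We strictly improve their estimate for every $0<a<1$, and we construct bodies showing that the minimal index is of exact order $a^2$ in every dimension $d\ge2$. The ratio of our upper and lower asymptotic constants tends to $1$ as $d\to\infty$. It follows that a body of unit volume can have arbitrarily small index of visibility, which answers their open question.
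\end{abstract}

\section{Introduction}

\subsection{Preliminary notes}

A conjurer needs only a few mirrors to hide an object, as long as the audience stays in its seats. The task is much harder when the observer may look from anywhere. In geometric optics it has no exact solution: no mirror body is invisible in all directions \cite{invis}. One can still ask how small the distortion of the background can be made.

Plakhov \cite{cam} measured this distortion by an index of visibility, and proved that the index of a body of volume $a$ in the unit ball is at least of order $a^3$. Plakhov and Roshchina \cite{PR} raised the order to $a^2$ by means of optimal mass transfer. The only known upper bound, of order $a^{(d-1)/d}$, came from a small ball with rough surface. Both papers ask whether bodies of fixed volume can have arbitrarily small index when no ambient ball is prescribed. The question is stated as open again in the recent work of Karasev, Petrunin and Plakhov \cite{KPP}, who show that the ball is optimal when the rays are absorbed instead of being reflected.

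Here we improve the lower bounds of \cite{PR}, prove that the true order is $a^2$, and answer the question affirmatively. The construction imitates a weak diverging lens by small flat mirrors. The rays passing through such a lens leave a small part of the phase space unused, and we rearrange them so that a fixed share of this part becomes a region of space which they never visit. A lens that deflects rays by angles of order $\delta$ then conceals a volume of order $\delta$.

Several of our tools come from elsewhere. Lemma~\ref{l:blind} is a version of the Venetian blind construction behind Falconer's digital sundial \cite{Fal}. Burdzy and Kulczycki \cite{BK} applied that construction to mirrors and obtained almost invisible planar sets of zero area. Lemma~\ref{l:join} is a counterpart, for layers that transmit light, of the theorems on rough reflecting surfaces due to Plakhov \cite{UMN,book} and to Angel, Burdzy and Sheffield \cite{ABS}; as in \cite{ABS}, it is proved by exchanging thin beams. Sequential laminates, the differential scheme, and test functions of Hashin--Shtrikman type belong to the theory of composites \cite{Milton}.

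Sections~\ref{s:form} and~\ref{s:res} contain the definitions and statements. The lower bounds are proved in Section~\ref{s:low}. Section~\ref{s:mir} describes what can be built from flat mirrors, and Section~\ref{s:up} uses this to prove the upper bound. One elementary estimate is left to the Appendix.

\subsection{Mathematical formulation}\label{s:form}

Let $d\ge2$. We write $B$ for the closed unit ball in $\R^d$, $S$ for its boundary, $b_d$ for the volume of $B$, and $s_{d-1}$ for the area of $S$. A {\it body} is a compact finitely connected set with piecewise smooth boundary. As in \cite{PR}, it may have several components. On $S\times S$ consider the measure $\vartheta$ and the probability measure $\mu$ given by
$$
d\vartheta(v,n)=\la v,n\ra_+\,dv\,dn,\qquad \mu=\frac{\vartheta}{s_{d-1}b_{d-1}}.
$$

Let $D\subset B$ be a body. A billiard particle enters $B$ at the point $n$ with velocity $-v$, is reflected by $D$, and leaves $B$ at a point $n^+$ with velocity $v^+$. The map $(v,n)\mapsto(v^+,n^+)$ is defined almost everywhere and preserves $\vartheta$. The {\it index of visibility}, or mean resistance, of $D$ is
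\begin{equation}\label{R}
\Res(D)=\int\tfrac12|v+v^+|^2\,d\vartheta .
\end{equation}
One obtains the same value with any other ambient convex body in place of $B$ \cite{book}, so the index is defined for all bodies. We use the normalized quantities
$$
[D]=\frac{|D|}{b_d},\qquad
\F(D)=\frac{d+1}{4b_{d-1}s_{d-1}}\,\Res(D),
$$
where $|D|$ is the volume. Thus $[B]=\F(B)=1$ and $\F(rD)=r^{d-1}\F(D)$. The object of study is
$$
\Phi(a)=\inf\{\F(D):\ D\subset B,\ [D]=a\},\qquad 0<a<1 .
$$

\subsection{Results}\label{s:res}

We first recall the bounds of \cite{PR}. For $\lambda>0$ and $\varphi,\psi\in[0,\pi/2]$, let $K_\lambda(\varphi,\psi)$ be the minimum of
$$
\frac{d+1}{8}|v_1+v_2|^2+\lambda\Big(\frac{b_{d-1}}{b_d}|n_1-n_2|-1\Big)
$$
over unit vectors with $\la v_1,n_1\ra=\cos\varphi$ and $\la v_2,n_2\ra=\cos\psi$. Let $\I(\lambda)$ be the least integral of $K_\lambda$ against a measure on $[0,\pi/2]^2$ with both marginals equal to $d(\sin^{d-1}\varphi)$, and put
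$$
\I^*(x)=\sup_{\lambda>0}\big(\lambda x+\I(\lambda)\big).
$$
Let $m_d=\lim_{a\to1}\Phi(a)$. This constant was found in \cite{UMN}; for example, $m_2\approx0.9878$ and $m_3\approx0.9694$.

\begin{theorem}\label{t:old1} {\rm\bf (Theorem 5 in \cite{PR})}
One has $\Phi(a)\ge\I^*(a)$.
\end{theorem}

The explicit bounds in \cite{PR} are obtained by estimating $\I^*$ from below.

\begin{theorem}\label{t:old2} {\rm\bf (Theorems 3 and 4 in \cite{PR})}
With an explicit $c=c(d)>0$,
$$
\Phi(a)\ge m_d-\frac{d+1}{4}\frac{b_d}{b_{d-1}}(1-a)\qquad\text{and}\qquad \Phi(a)\ge\frac{a^2}{2c}.
$$
Moreover,
$\displaystyle\liminf_{a\to0}\frac{\Phi(a)}{a^2}\ge\frac{d(d+1)}{16(d-1)}\Big(\frac{b_d}{b_{d-1}}\Big)^2$.
\end{theorem}

Our main results are the next two theorems. Put
$$
\gamma_d=\frac{(d+1)^2}{8(d-1)}\Big(\frac{b_d}{b_{d-1}}\Big)^2 .
$$

\begin{theorem}\label{t:low}
{\rm (a)} For every $0<a<1$,
$$
\Phi(a)\ge\I^*(\hat a)>\I^*(a),\qquad\text{where}\quad
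\hat a=1-(1-a)\sqrt{\frac{d^2-1}{d^2-1+a}} .
$$
{\rm (b)} $\displaystyle\ \liminf_{a\to0}\frac{\Phi(a)}{a^2}\ge\Big(\frac{2d-1}{2d-2}\Big)^2\gamma_d$.
\end{theorem}

In particular, the asymptotic constant of Theorem~\ref{t:old2} rises from $3\pi^2/32$ to $81\pi^2/128$ for $d=2$, and from $2/3$ to $25/9$ for $d=3$. Part (a) shows that the bound of Theorem~\ref{t:old1}, whose sharpness was left open in \cite{PR}, is not sharp for any $0<a<1$.

\begin{theorem}\label{t:up}
One has
$$
\limsup_{a\to0}\frac{\Phi(a)}{a^2}\le(6d)^{4/(d-1)}\,\gamma_d .
$$
The bodies giving this bound are finite unions of convex polytopes, and for $d\ge3$ they can be taken connected.
\end{theorem}

Since $\Phi\le1$, Theorems~\ref{t:old2} and~\ref{t:up} and scaling give the following.

\begin{cor}
There are constants $C_1,C_2>0$, depending only on $d$, such that $C_1a^2\le\Phi(a)\le C_2a^2$ for all $0<a<1$. Equivalently, for all $r>1$,
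$$
C_1r^{-d-1}\le\inf\{\F(D):\ D\subset rB,\ [D]=1\}\le C_2r^{-d-1}.
$$
In particular, $\inf_{[D]=1}\F(D)=0$.
\end{cor}

\begin{remark}
The factors in front of $\gamma_d$ in Theorems~\ref{t:low} and~\ref{t:up} both tend to $1$ as $d\to\infty$. In low dimensions the upper constant is crude, and we do not determine the exact one. Connectedness cannot be required for $d=2$, since a rough disk is optimal among connected planar bodies \cite[Theorem 6.1]{book}.
\end{remark}

\section{Proof of Theorem \ref{t:low}}\label{s:low}

\subsection{Two auxiliary inequalities}

The proof in \cite{PR} compares the length of a trajectory with the distance between its ends. We make this comparison after applying a map $U$ adapted to the body. The norm of a matrix below is the Hilbert--Schmidt norm.

\begin{lemma}\label{l:sant}
For every body $D\subset B$ and every $U\in H^1(B;\R^d)$,
$$
b_{d-1}\int|U(n^+)-U(n)|\,d\mu\le\frac1{\sqrt d}\int_{B\setminus D}|\nabla U|\,dx .
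$$
\end{lemma}

\begin{proof}
Both $n$ and $n^+$ are uniformly distributed on $S$, so by the trace theorem we may assume that $U$ is smooth. Then $|U(n^+)-U(n)|\le\int|\nabla U(x(t))w(t)|\,dt$, where $(x(t),w(t))$ are the position and velocity of the particle in $B$. The map $(v,n,t)\mapsto(x(t),w(t))$ is injective and takes $d\vartheta\,dt$ to the Liouville measure $dx\,dw$ on a part of $(B\setminus D)\times S$; this is the fact behind the Santal\'o--Stoyanov formula \cite{Sto}. It remains to note that $\int_S|Aw|\,dw\le s_{d-1}|A|/\sqrt d$ for any matrix $A$, by the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is classical. Its proof uses the Cosserat eigenfunctions of the ball; see \cite{SW}.

\begin{lemma}\label{l:div}
If $q\in L^2(B)$ has zero mean, there is $\Psi\in H^1_0(B;\R^d)$ with $\dv\Psi=q$ and $\int_B|\nabla\Psi|^2\le d\int_Bq^2$.
\end{lemma}

\begin{proof}
There is an orthogonal expansion $q=\sum_{k\ge0}q_k$, where $q_0=\Delta\phi$ with $\phi\in H^2_0(B)$, and $q_k$ is a homogeneous harmonic polynomial of degree $k$ for $k\ge1$. Put $\Psi_0=\nabla\phi$ and $\Psi_k=\frac1{2k}(|x|^2-1)\nabla q_k$. Then $\dv\Psi_k=q_k$ and $\Delta\Psi_k=\lambda_k\nabla q_k$, with $\lambda_0=1$ and $\lambda_k=2+(d-2)/k\le d$. Integration by parts gives $\int\la\nabla\Psi_k,\nabla\Psi_l\ra=\lambda_k\int q_kq_l$. Hence $\Psi=\sum\Psi_k$ has the required properties.
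\end{proof}

\subsection{Choosing the map $U$ and finishing the proof}

Let $D\subset B$ and $[D]=a$.

(a) Apply Lemma~\ref{l:div} to $q=1_D-a$, and put $U=x+t\Psi$. Then
$$
\frac1{b_d}\int_B|\nabla U|^2\le d+t^2d\,a(1-a),\qquad
\frac1{b_d}\int_D|\nabla U|^2\ge\frac ad\big(d+t(1-a)\big)^2,
$$
where the second inequality uses $|\nabla U|^2\ge(\dv U)^2/d$. Subtracting and taking $t=d/(d^2-1+a)$, we get
$$
\frac1{b_d}\int_{B\setminus D}|\nabla U|^2\le d(1-a)\,\frac{d^2-1}{d^2-1+a}.
$$
Since $U(n)=n$ on $S$, Lemma~\ref{l:sant} and the Cauchy--Schwarz inequality give
$$
\frac{b_{d-1}}{b_d}\int|n^+-n|\,d\mu\le1-\hat a .
$$
The angles between $v$ and $n$ and between $v^+$ and $n^+$ both have distribution $d(\sin^{d-1}\varphi)$. Therefore, by the definition of $\I^*$,
\begin{equation}\label{OT}
\F(D)=\frac{d+1}8\int|v+v^+|^2d\mu\ \ge\ \I^*\Big(1-\frac{b_{d-1}}{b_d}\int|n^+-n|\,d\mu\Big).
\end{equation}
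As $\I^*$ is nondecreasing, $\F(D)\ge\I^*(\hat a)$.

The function $\I^*$ is convex, and $\I^*(0)\le0$ by \eqref{OT} with $D=\emptyset$. Also $\I^*(a)>0$, because $\I(\lambda)\ge-c\lambda^2/2$ for small $\lambda$ \cite[Section 3.2]{PR}. Since $\hat a>a$, we obtain $\I^*(\hat a)\ge(\hat a/a)\,\I^*(a)>\I^*(a)$.

(b) Let $\phi$ be the Newtonian potential with $\Delta\phi=1_D$. Plancherel's theorem gives $\int_{\R^d}|\nabla^2\phi|^2=|D|$, and $|\nabla^2\phi|^2\ge1/d$ on $D$. Comparison with a ball of the same volume bounds the gradient. Thus
$$
\int_{B\setminus D}|\nabla^2\phi|^2\le\frac{d-1}d|D|,\qquad
|\nabla\phi(x)|\le\frac1{s_{d-1}}\int_D\frac{dy}{|x-y|^{d-1}}\le a^{1/d}.
$$
Put $U=x+t\nabla\phi$ with $t=d/(d-1)\le2$. Outside $D$ we have $|\nabla U|^2=d+t^2|\nabla^2\phi|^2$, and so $|\nabla U|/\sqrt d\le1+t^2|\nabla^2\phi|^2/(2d)$. Consequently,
\begin{equation}\label{gain}
\frac1d\int_B\dv U-\frac1{\sqrt d}\int_{B\setminus D}|\nabla U|
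\ge\Big(1+\frac td-\frac{t^2(d-1)}{2d^2}\Big)|D|=\frac{2d-1}{2d-2}\,|D|.
\end{equation}

Now integrate the identity
$$
\la v+v^+,U(n^+)\ra=\la v^+,U(n^+)\ra+\la v,U(n)\ra+\la v,U(n^+)-U(n)\ra
$$
against $b_{d-1}\mu$. Each of the first two terms on the right contributes $\frac1{2d}\int_S\la U,n\ra\,dn=\frac1{2d}\int_B\dv U$. The third is bounded by Lemma~\ref{l:sant}. So \eqref{gain} yields
$$
\int\la v+v^+,U(n^+)\ra\,d\mu\ge\frac{2d-1}{2d-2}\,\frac{b_d}{b_{d-1}}\,a .
$$
Let $\psi$ be the angle between $v^+$ and $n^+$. Splitting $n^+$ along $v^+$ and across it, we find $\la v+v^+,n^+\ra\le\frac12|v+v^+|^2+|v+v^+|\sin\psi$. Moreover, $\int\sin^2\psi\,d\mu=(d-1)/(d+1)$. Hence the number $\sigma=\big(8\F(D)/(d+1)\big)^{1/2}$, which is the $L^2(\mu)$ norm of $v+v^+$, satisfies
$$
\frac{\sigma^2}2+\sigma\Big(\sqrt{\frac{d-1}{d+1}}+2a^{1/d}\Big)\ge\frac{2d-1}{2d-2}\,\frac{b_d}{b_{d-1}}\,a .
$$
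Letting $a\to0$ gives claim (b). \qed

\section{Notes on systems of mirrors}\label{s:mir}

We first show that ordinary mirrors can imitate a mirror which reflects a prescribed set of directions and is transparent to all others. We then use such mirrors to guide the particles.

\subsection{Sheets and layers}

A {\it sheet} is a compact convex $(d-1)$-dimensional polytope $P$ together with a Borel {\it coefficient} $p:S\to[0,1]$ satisfying
\begin{equation}\label{sym}
p(w)=p(-w)=p(Rw),
\end{equation}
where $R=R_P$ is the linear reflection in the hyperplane parallel to $P$. A particle meeting $P$ with velocity $w$ is reflected with probability $p(w)$ and otherwise passes through, independently at each encounter. The sheet is {\it selective} if $p$ takes only the values $0$ and $1$, and is a {\it mirror} if $p\equiv1$. A {\it system} is a finite family of sheets in $\inte B$, any two of which meet in a set of zero area. Its index $\Res$ is the expectation of \eqref{R}.

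The {\it flux} of a set $G$ of states $(x,w)$, with $x$ on a polyhedral hypersurface with unit normal $\nu$, is $\int_G|\la w,\nu\ra|\,dx\,dw$.

\begin{lemma}\label{l:flux}
The expected number of arrivals at $G$, integrated over the incident particles, is at most the flux of $G$. The same holds for departures.
\end{lemma}

\begin{proof}
Regard the part of the hypersurface not covered by sheets as having coefficient $0$. Free flight preserves the flux measure. If the arrivals at a sheet have density $\rho\le1$ with respect to this measure, then by \eqref{sym} the departures have density $(1-p(w))\rho(x,w)+p(w)\rho(x,Rw)\le1$. The incident particles have density $1$. By induction on $k$, the arrivals preceded by at most $k$ encounters have total density at most $1$. Let $k\to\infty$.
\end{proof}

It follows that almost every particle, with probability one, has finitely many encounters, each of them transversal and at an interior point of a single sheet. The points of encounter are also distinct. Indeed, suppose a particle leaves $x$ with velocity $w$ and returns to $x$. Unfolding its path shows that $w$ is parallel to $gx-x\ne0$, where $g$ belongs to the countable group generated by the reflections in the hyperplanes of the sheets. Such states have zero flux.

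Fix coordinates, and call the hyperplanes $x_d=\mathrm{const}$ horizontal. A {\it layer} is a family of sheets, meeting in sets of zero area, which is invariant under a horizontal lattice of rank $d-1$ and finite modulo this lattice. It lies in some slab $|x_d|<h$. Lemma~\ref{l:flux} holds for layers modulo the lattice, with the same proof.

A layer is {\it flat} if all its sheets are horizontal. A particle entering a flat layer with velocity $w$, at a point uniformly distributed modulo the lattice, leaves with velocity $w$ or $Rw$. The probability $p(w)$ of the second outcome is the {\it coefficient of the layer}. Conservation of the flux in the two directions $w$, $Rw$ gives $p(w)=p(Rw)$, and time reversal gives $p(w)=p(-Rw)$. Thus \eqref{sym} holds.

A coefficient $p$ is called {\it realizable} if, in any system and for any $\ve>0$, a horizontal sheet with coefficient $p$ can be replaced by finitely many mirrors so that $\Res$ increases by less than $\ve$.

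\begin{lemma}\label{l:subst}
{\rm (a)} A coefficient which is a limit in $L^1(S)$ of realizable coefficients is realizable.

{\rm (b)} If all sheets of a flat layer have realizable coefficients, then the coefficient of the layer is realizable.
\end{lemma}

\begin{proof}
(a) Change the coefficient on $P$ from $p$ to $p'$, and couple the two motions until their first disagreement. By Lemma~\ref{l:flux}, $\Res$ changes by at most $2\,\mathrm{area}(P)\int_S|p-p'|$.

(b) Let $p$ be the coefficient of the layer, and let a system contain the sheet $(P,p)$. Take a small $\eta>0$ and a cubical grid of mesh $\sqrt\eta$ in the hyperplane of $P$, shifted uniformly at random. For each grid cube contained in $P$, shrink the layer by the factor $\eta$, place it along this hyperplane, shift it by a random vector uniform modulo its lattice, and keep the part that projects into the cube. All shifts are independent. Replace $(P,p)$ by the resulting sheets.

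Fix an incident particle with the properties listed after Lemma~\ref{l:flux}. Fix also one of its itineraries in the old system, that is, a finite sequence of encounters and their outcomes having positive probability. Let $x_1,\dots,x_k$ be its points on $P$ and $w_1,\dots,w_k$ the arrival velocities. These points are distinct. So, with probability tending to $1$ as $\eta\to0$, they lie in different cubes contained in $P$, at distance at least $\eta^{3/4}$ from the boundaries of the cubes.

Given $\ve'>0$, choose $L$ so that a particle entering the unscaled layer with any of the velocities $w_i$ travels more than $L$ in it with probability less than $\ve'$. Follow the particle in the new system. As long as the outcomes agree with the itinerary and each passage through the thin layer has length at most $L\eta$, the velocities between encounters are exactly the old ones and the path is displaced by $O(L\eta)$. Hence the particle meets the other sheets in the same order. On arrival near $x_i$ it finds a cube whose shift is independent of its past. There it makes a passage of length at most $L\eta$ ending in reflection with probability at least $p(w_i)-\ve'$, and one ending in transmission with probability at least $1-p(w_i)-\ve'$.

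Thus the lower limit, as $\eta\to0$, of the probability of each itinerary is at least its old probability. The old probabilities sum to $1$, so the law of $v^+$ converges to the old law. By dominated convergence, the mean of $\Res$ over the shifts converges to the old index. Fix a small $\eta$ and shifts for which $\Res$ does not exceed its mean. Then replace the finitely many new sheets by mirrors, one after another.
\end{proof}

\subsection{Making selective sheets from mirrors}

For a horizontal unit vector $e$, put $s_e(w)=\la w,e\ra/w_d$.

\begin{lemma}\label{l:blind}
Let $W=-W\subset\R$ be compact, and let $I=[t_0,t_*]$, $t_0<t_*$, be disjoint from $W$. There is $c>0$ such that, for every $\ve>0$, some flat layer of mirrors has coefficient $p\ge c$ on $\{s_e\in W\}$ and $p\le\ve$ on $\{\pm s_e\in I\}$.
\end{lemma}

\begin{proof}
We work in the plane with coordinates $y=\la x,e\ra$, $z=x_d$, and afterwards take the product with $\R^{d-2}$. Slope means $dy/dz$. Choose $\beta>0$ so that $[t_0-2\beta,t_*+2\beta]$ misses $W$. Let $N$ be large, $\tau=(t_*-t_0)/N$, and $t_k=t_0+k\tau$.

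Start with the graph $y=t_0z$, $0\le z\le1$, and call it active. At step $k=1,\dots,N$, replace each active segment by a fine zigzag with the same ends and with slopes $t_k$ and $t_0-\beta$. Only the new segments of slope $t_k$ remain active. The total height of the active segments is multiplied by $(t_{k-1}-t_0+\beta)/(t_k-t_0+\beta)$. At the end it therefore equals $c_0=\beta/(t_*-t_0+\beta)$, whatever $N$ is.

If $|s-t_k|\le\tau$, the function $y-sz$ maps the active set of step $k$ onto a set of measure at most $\tau$. So this active set has an open neighbourhood $O_k$ whose image has measure at most $2\tau$ for all such $s$. We make the zigzags so fine that all later active sets lie in $O_k$.

For a small $\eta\in(0,1)$, choose at least $c_0/(2\eta)$ points of the final active set whose heights differ pairwise by at least $\eta$. Centre a horizontal mirror of length $\beta\eta$ at each point. If $\eta$ is small enough, the mirrors lie in all the sets $O_k$. Repeat them with a horizontal period $L$, depending only on $W$, $I$ and $\beta$, so large that no line with slope in $W$ meets two copies.

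Every chord of the final graph has slope in $[t_0-\beta,t_*]$. Hence for $s\in W$ the values of $y-sz$ at two chosen points differ by more than $\beta\eta$, and a line of slope $s$ meets at most one mirror. Since $W=-W$, a particle of slope $s$ that hits a mirror is reflected exactly once. This gives $p\ge c:=c_0\beta/(2L)$. A particle with slope in $I$ hits a mirror with probability at most $2\tau/L$, which is less than $\ve$ for large $N$. The slopes in $-I$ are covered by \eqref{sym}.
\end{proof}

\begin{prop}\label{p:sel}
The coefficient of every selective sheet is realizable.
\end{prop}

\begin{proof}
Suppose that $1_A$ is realizable, as it is for $A=S$. Give the coefficient $1_A$ to all sheets of the layer in Lemma~\ref{l:blind}. The new layer has coefficient $q=p1_A$, so $q$ is realizable. A pile of $N$ horizontal hyperplanes with coefficient $q$ has coefficient
$$
q_N=\frac{Nq}{1+(N-1)q};
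$$
this is Stokes' formula for a pile of plates, and follows by induction from $1-q_{N+1}=(1-q_N)(1-q)/(1-qq_N)$ for $q<1$. Choose first $N$ large and then $\ve$ small. The realizable coefficient $q_N$ vanishes off $A$, is arbitrarily close to $1$ on $A\cap\{s_e\in W\}$, and is arbitrarily close to $0$ on $\{\pm s_e\in I\}$.

Fix $u>0$. Let $W$ exhaust $(-u,u)$ while $I$ exhausts $[u,\infty)$. Alternatively, let $W$ exhaust $\{|s|>u\}$ with $I=[0,u]$. By Lemma~\ref{l:subst}(a), the indicators of $A\cap\{|s_e|<u\}$ and $A\cap\{|s_e|>u\}$ are realizable. Further, two hyperplanes with coefficients $1_A$ and $1_{A'}$ form a layer with coefficient $1_{A\cup A'}$.

Thus every set in the algebra generated by the sets $\{|s_e|<u\}$ has a realizable indicator. The functions $|s_e|$, for a countable dense set of $e$, determine a non-horizontal $w$ up to the symmetries in \eqref{sym}. So this algebra generates the $\sigma$-algebra of Borel sets with these symmetries, up to null sets, and is dense in it in measure. Lemma~\ref{l:subst}(a) completes the proof.
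\end{proof}

\subsection{Guiding coloured particles}

Fix an integer $M\ge1$. A {\it colouring} is an odd Borel map $\ell:S\to\{0,\pm1,\dots,\pm M\}$. Its {\it current} is
$$
J=(j_1,\dots,j_M)\in(\R^d)^M,\qquad j_i=\int_{\{\ell=i\}}w\,dw .
$$
We write $J\cdot\nu=(\la j_1,\nu\ra,\dots,\la j_M,\nu\ra)$.

Given a layer of selective sheets and two colourings $\ell,\ell'$, assign to a particle with velocity $w$ the colour $\ell(w)$ below the slab of the layer and $\ell'(w)$ above it. The {\it defect} is the flux, per period of the lattice, of the particles that enter the slab from either side and do not leave it with the same colour. We say that $\ell$ {\it can be joined} to $\ell'$ if there are such layers, with lattice $\mathbb Z^{d-1}$, of arbitrarily small defect. Stacking two layers and applying Lemma~\ref{l:flux} shows that this relation is transitive.

\begin{lemma}\label{l:join}
If the currents of $\ell$ and $\ell'$ satisfy $J\cdot e_d=J'\cdot e_d$, then $\ell$ can be joined to $\ell'$.
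\end{lemma}

\begin{proof}
We neglect null sets. A colouring is determined by its values on $S^+=\{w_d>0\}$, which we equip with the measure $d\omega=w_d\,dw$. Then
\begin{equation}\label{net}
\la j_i,e_d\ra=\omega\{\ell=i\}-\omega\{\ell=-i\}.
\end{equation}

(i) {\it Exchange.} Let $A,A'\subset S^+$ be disjoint, with $\omega(A)=\omega(A')$. Suppose that $\ell$ is constant on each of them, and that $\ell'$ is obtained by exchanging the two values.

Modulo the lattice, the upward lines form the space $\mathbb T\times S^+$, where $\mathbb T=\R^{d-1}/\mathbb Z^{d-1}$, with the measure $dy\,d\omega$. The line through $x=(y,z)$ with direction $w$ has the class
$$
[x,w]=(y-zs(w),\,w),\qquad s(w)=(w_1,\dots,w_{d-1})/w_d .
$$
A {\it switch} is a bounded Borel set $G\subset H\times A$ of positive flux, where $H$ is a hyperplane, such that the maps $(x,w)\mapsto[x,w]$ and $(x,w)\mapsto[x,R_Hw]$ send $G$ injectively into $\mathbb T\times A$ and $\mathbb T\times A'$, respectively. Each of the two images has measure equal to the flux of $G$. Take a maximal family of switches with pairwise disjoint images. It is at most countable, and the uncovered sets $E\subset\mathbb T\times A$ and $E'\subset\mathbb T\times A'$ have the same measure.

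Suppose that this measure is positive. For almost all $(w,w')$ the flow $z\mapsto z(s(w)-s(w'))$ is equidistributed in $\mathbb T$. Then the fibres of $E$ and $E'$ satisfy
$$
\lim_{T\to\infty}\frac1T\int_0^T\big|(E_w+zs(w))\cap(E'_{w'}+zs(w'))\big|\,dz=|E_w|\,|E'_{w'}| .
$$
Hence the triples $(x,w,w')$ with $[x,w]\in E$ and $[x,w']\in E'$ have positive measure. For fixed $w$, the map $w'\mapsto\nu=(w-w')/|w-w'|$ is a diffeomorphism of $S\setminus\{w\}$ onto an open hemisphere, and $w'$ is the reflection of $w$ in $\nu^\perp$. By Fubini's theorem there is a hyperplane $H$ for which the states $(x,w)\in H\times A$ with $[x,w]\in E$ and $[x,R_Hw]\in E'$ have positive flux. Near each such state both maps are injective, since $w$ is transversal to $H$. So a small part of this set is a switch, contrary to maximality.

Keep finitely many switches whose images cover all but a small measure of $\mathbb T\times(A\cup A')$. For each of their elements $(x,w)$, prescribe reflection in $H$ at the states $(x,\pm w)$ and $(x,\pm R_Hw)$, and extend this rule periodically. A covered line carries exactly one reflecting state, and other upward lines carry none. Thus a particle on a covered line is reflected exactly once, from $A$ to $A'$ or from $A'$ to $A$, and the others pass freely. Downward particles follow the reversed paths. So the defect is small.

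Finally, approximate each switch in flux by a finite union of products of a convex polytope in $H$ and a Borel set of directions. This affects only a small measure of particles. Where coplanar polytopes overlap, subdivide them and unite their sets of reflected directions. The result is a layer of selective sheets with small defect.

(ii) {\it Rearrangement.} Suppose that $\omega\{\ell=i\}=\omega\{\ell'=i\}$ for all $i$. Treat the colours in turn. The sets $\{\ell'=i\}\setminus\{\ell=i\}$ and $\{\ell=i\}\setminus\{\ell'=i\}$ have equal measure. Split the first according to the values of $\ell$, split the second into parts of the same measures, and exchange the corresponding parts. This puts the colour $i$ in place without disturbing the colours already treated. By (i), $\ell$ can be joined to $\ell'$.

(iii) {\it Cancellation.} Let $A\subset S^+\cap\{w_1>0\}$ and $A^*=-RA$, where $R$ is the reflection in the horizontal hyperplane. Suppose that one colouring equals $i$ on $A$ and $-i$ on $A^*$, that the other equals $0$ on both sets, and that they agree on the rest of $S^+$. A horizontal hyperplane reflecting exactly the directions in $\pm A\cup\pm A^*$ joins them, in either order, with zero defect.

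For each $i\ge1$, use (ii) and then (iii), with $\omega(A)=\min(\omega\{\ell=i\},\omega\{\ell=-i\})\le\frac12\omega(S^+)$, to remove one of the colours $\pm i$ from $S^+$. Do the same for $\ell'$. By \eqref{net}, the two reduced colourings satisfy the assumption of (ii). All the steps can be made in either direction, so transitivity proves the lemma.
\end{proof}

\begin{prop}\label{p:guide}
Let a convex polytope $Q\subset\inte B$ be divided into finitely many convex polytopes, called cells, each carrying a colouring. Write $\ell(x,\cdot)$ for the colouring at $x$. Suppose that the currents form a divergence-free field in $\inte Q$, that is, $J\cdot\nu$ is the same on the two sides of every interface with normal $\nu$. Let $Q_0$ be the union of the cells with $\ell\equiv0$. Then for any vectors $V_{-M},\dots,V_M$ and any $\ve>0$ there is a body $D\subset B$ such that $|D|\ge|Q_0|-\ve$ and
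\begin{equation}\label{bdry}
\Res(D)\le\int_{\partial Q}\int_S|w-V_{\ell(x,w)}|^2\,|\la w,\nu(x)\ra|\,dw\,dx+\ve .
\end{equation}
The body is a finite union of convex polytopes, connected if $d\ge3$.
\end{prop}

\begin{proof}
In the interior of each cell of $Q_0$ choose a convex polytope, called a core, so that the total volume of the cores is at least $|Q_0|-\ve$. Make the facets of the cores mirrors.

An interface $F$ is a $(d-1)$-dimensional intersection of two cells. In its relative interior choose a convex polytope $F'$ of almost the same area. Regard $F$ as horizontal, and take from Lemma~\ref{l:join} a layer of small defect joining the two colourings. Shrink it by a factor $\eta$ and keep the part in the prism $F'\times[-\eta h,\eta h]$. For small $\eta$ the prisms are disjoint, miss the cores, and each lies in the union of its two cells.

Outside the prisms give a particle the colour $\ell(x,w)$. Reflection from a core keeps the colour equal to $0$. So a particle in $Q$ can change its colour only if it does one of the following:
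\begin{itemize}
\item it crosses some $F\setminus F'$;
\item it crosses the lateral surface of a prism;
\item it enters a prism through a base in a state counted in the defect.
\end{itemize}
The first set of states has small flux by the choice of $F'$. The second has flux $O(\eta)$. The flux of the third tends, as $\eta\to0$, to the sum of the defects multiplied by the areas of the $F'$. By Lemma~\ref{l:flux}, the particles that change colour have arbitrarily small measure.

Any other particle meeting $Q$ enters with a velocity $w$ and leaves with a velocity $w'$ of the same colour $i$, and $\frac12|w-w'|^2\le|w-V_i|^2+|w'-V_i|^2$. Integrating over the entries and exits by Lemma~\ref{l:flux}, we obtain \eqref{bdry} for our system, with $\ve/3$ in place of $\ve$. By Proposition~\ref{p:sel}, at the cost of another $\ve/3$ we may replace by mirrors all the sheets in the prisms.

Now fill in the cores and thicken each mirror to a thin prism. If $d\ge3$, also join the components by finitely many thin polyhedral rods in $B$. Almost every trajectory has finitely many reflections, all transversal and at interior points of single mirrors, and for $d\ge3$ it misses the axes of the rods. It therefore keeps its sequence of velocities once the thickness is small enough. Dominated convergence gives \eqref{bdry}.
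\end{proof}

\section{Notes on laminates and proof of Theorem \ref{t:up}}\label{s:up}

\subsection{Notes on laminates}

By Proposition~\ref{p:guide}, we need divergence-free fields of currents that vanish on a large set. Let $K\subset B$ be a convex body symmetric about the origin, with outer normal $\nu$. Denote by $Z(K)$ the set of all $J=(j_1,\dots,j_M)$ of the form
\begin{equation}\label{Z}
j_i=\int_{\partial K}\theta_i(\xi)\,\nu(\xi)\,d\xi,\qquad
\theta_i\ge0,\qquad\sum_{i=1}^M\big(\theta_i(\xi)+\theta_i(-\xi)\big)\le1,
\end{equation}
with measurable $\theta_i$. This set is convex and compact, and its support function is
$$
(y_1,\dots,y_M)\mapsto\frac12\int_{\partial K}\max_i|\la y_i,\nu\ra|\,d\xi .
$$
In particular, $0\in\inte Z(K)$. The last integral is $d$ times the mixed volume of $\mathrm{conv}\{\pm y_i\}$ and $d-1$ copies of $K$. Mixed volumes are monotone under inclusion \cite[Section 5.1]{Sch}, and hence
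\begin{equation}\label{mono}
K\subset K'\quad\Longrightarrow\quad Z(K)\subset Z(K').
\end{equation}
Put $Z=Z(B)$, so that $Z(rB)=r^{d-1}Z$.

For $J\in Z$, let $\alpha(J)\in[0,1]$ be the largest number with the following property. For every convex polytope $P$ and every $\ve>0$ there is a divergence-free field $\R^d\to Z$ which equals $J$ outside $P$, is constant on the cells of a finite partition of $P$ into convex polytopes, and vanishes on a part of $P$ of volume at least $(\alpha(J)-\ve)|P|$. Thus $\alpha(0)=1$. Put
$$
\alpha(K)=\inf\{\alpha(J):J\in\inte Z(K)\},\qquad\alpha_r=\alpha(rB).
$$
By \eqref{mono}, $\alpha(K)$ does not increase when $K$ grows. None of the bounds below depends on $M$. Our aim is a lower bound for $\alpha_r$ which is linear in $1-r$.

The first step is the usual lamination lemma of convex integration (cf.\ \cite{MS}), written for divergence-free fields.

\begin{lemma}\label{l:lam}
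Let $J',J''\in\inte Z$ and $J'\cdot n=J''\cdot n$ for a unit vector $n$. Then $\alpha(tJ'+(1-t)J'')\ge t\,\alpha(J')$ for $0<t<1$.
\end{lemma}

\begin{proof}
Put $J=tJ'+(1-t)J''$ and $c_i=j_i'-j_i''\perp n$. Let $h\ge0$ be a $1$-periodic sawtooth function with slope $1-t$ on an interval of length $t$ and slope $-t$ on the rest of the period. Define
$$
u(x)=\min\big\{\eta h(\la x,n\ra/\eta),\ \ve\,\mathrm{dist}(x,\R^d\setminus P)\big\},\qquad
\tilde j_i=j_i+\la\nabla u,n\ra c_i-\la\nabla u,c_i\ra n .
$$
The function $u$ is continuous and piecewise affine, and vanishes outside $P$. So $\tilde J$ is piecewise constant, divergence-free, and equal to $J$ outside $P$. Where the minimum is given by its first term, $\tilde J$ equals $J'$ or $J''$. Elsewhere $\tilde J=J+O(\ve)$, which lies in $Z$ for small $\ve$. As $\eta\to0$, the cells on which $\nabla u=(1-t)n$, and hence $\tilde J=J'$, fill a fraction of $P$ tending to $t$. Apply the definition of $\alpha(J')$ in each of them.
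\end{proof}

\begin{lemma}\label{l:start}
For $0<r<1$ one has $\alpha_r\ge(1-r^{d-1})^{d/(d-1)}$.
\end{lemma}

\begin{proof}
Let $J\in\inte Z$. For $c\in[0,1]^d$, obtain $J_c$ by multiplying the $k$th coordinate of every $j_i$ by $1-c_k$, for all $k$. Since $Z$ is convex and invariant under the coordinate reflections, $J_c\in\inte Z$. Apply Lemma~\ref{l:lam} to $J_c$ and $J_{c_ke_k}$ with $n=e_k$. It gives $\alpha(J_{c'})\ge t\alpha(J_c)$, where $c'$ is obtained from $c$ by multiplying all coordinates except the $k$th by $t$. Start from $c=(1,\dots,1)$, for which $J_c=0$, and take $k=1,\dots,d$ in turn. We get $\alpha((1-t^{d-1})J)\ge t^d$. Finally, set $1-t^{d-1}=r^{d-1}$.
\end{proof}

To reach the exponent $1$ we laminate in many directions. For a unit vector $n$ and $0<\tau<1$ put
$$
K^{n,\tau}=\{(1-\tau)\xi+\tau\xi':\ \xi\in K,\ \xi'\in B,\ \xi'-\xi\in\R n\}.
$$
This is a symmetric convex body lying between $K$ and $B$.

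\begin{lemma}\label{l:body}
One has $\alpha(K^{n,\tau})\ge(1-\tau)\,\alpha(K)$.
\end{lemma}

\begin{proof}
Let $Y$ be the projection of $K$ onto $n^\perp$, and let $\tilde B=B\cap(Y+\R n)$. Each of the bodies $K$, $\tilde B$, $K^{n,\tau}$ has the form $\{y+zn:\ y\in Y,\ h_-(y)\le z\le h_+(y)\}$. The functions $h_\pm$ of the third body are the averages of those of the first two with weights $1-\tau$ and $\tau$. The boundary of each body consists of an upper graph, a lower graph and a lateral part. On these the vector area element $\nu\,d\xi$ is, respectively,
\begin{equation}\label{area}
(n-\nabla h_+)\,dy,\qquad(\nabla h_--n)\,dy,\qquad(h_+-h_-)\,\nu_Y\,d\mathcal H^{d-2}(y).
\end{equation}
In the last expression $y\in\partial Y$, $\nu_Y$ is the outer normal to $Y$, and we have integrated along $n$.

Let $J\in Z(K^{n,\tau})$ be given by functions $\theta_i$. Averaging them over the lateral segments parallel to $n$ does not change $J$. So we may assume that on each of the three parts they depend only on $y$. The same functions of $y$ satisfy the constraints in \eqref{Z} on $\partial K$ and $\partial\tilde B$, and define $J'\in Z(K)$ and $J''\in Z(\tilde B)\subset Z$. The expressions \eqref{area} are affine in $h_\pm$, and their components along $n$ do not involve $h_\pm$. Hence $J=(1-\tau)J'+\tau J''$ and $J'\cdot n=J''\cdot n$.

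Every interior point of $Z(K^{n,\tau})$ has the form $\lambda J$ with $0\le\lambda<1$. Apply Lemma~\ref{l:lam} to $\lambda J'$ and $\lambda J''$.
\end{proof}

For $0<r<1$ and $0\le\zeta\le1$ define
$$
G(r,\zeta)=\zeta\Big(\sqrt{1-r^2+r^2\zeta^2}-r\zeta\Big),\qquad
g(r)=\frac1{s_{d-1}}\int_SG\big(r,|\la n,e_1\ra|\big)\,dn>0 .
$$

\begin{lemma}\label{l:ode}
For $0<r_0<r_1<1$ one has $\displaystyle\alpha_{r_1}\ge\alpha_{r_0}\exp\Big(-\int_{r_0}^{r_1}\frac{dr}{g(r)}\Big)$.
\end{lemma}

\begin{proof}
Fix $\ve>0$ with $2\ve<g$ on $[r_0,r_1]$. Choose $n_1,\dots,n_N\in S$ so well distributed that
$$
\frac1N\sum_{k=1}^NG\big(r,|\la n_k,u\ra|\big)\ge g(r)-\ve\qquad\text{for all }u\in S,\ r\in[r_0,r_1].
$$
This is possible because $G$ is uniformly continuous on $[r_0,r_1]\times[0,1]$. Apply to $rB$ the operations $K\mapsto K^{n_k,t/N}$, $k=1,\dots,N$, and call the result $K_t$. By Lemma~\ref{l:body}, $\alpha(K_t)\ge(1-t)\alpha_r$.

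Fix $u\in S$. The operations do not depend on the signs of the $n_k$, so assume $\la n_k,u\ra\ge0$. The distance from $\xi\in B$ to $S$ in the direction $n$ is
$$
L(\xi,n)=\sqrt{1-|\xi|^2+\la\xi,n\ra^2}-\la\xi,n\ra .
$$
Put $\xi_0=ru$ and $\xi_k=\xi_{k-1}+\frac tNL(\xi_{k-1},n_k)\,n_k$. Then $\xi_N\in K_t$ and $|\xi_k-\xi_0|\le2t$. The function $L$ is uniformly continuous, and $L(ru,n_k)\la n_k,u\ra=G(r,\la n_k,u\ra)$. So for small $t$, uniformly in $r$ and $u$,
$$
\la\xi_N,u\ra\ge r':=r+t\,(g(r)-2\ve).
$$
As $u$ is arbitrary and $K_t$ is convex, $K_t\supset r'B$. Therefore $\alpha_{r'}\ge(1-t)\alpha_r$.

Starting at $r_0$, the iteration $r\mapsto r'$ passes $r_1$ after $(T+o(1))/t$ steps, where $T=\int_{r_0}^{r_1}dr/(g-2\ve)$. Let $t\to0$ and then $\ve\to0$.
\end{proof}

\begin{prop}\label{p:lin}
Put $\kappa_d=(6d)^{2/(d-1)}$. For $0\le\rho\le1/(2d^3)$ one has $\alpha_{1-\rho}\ge(d-1)\rho/\kappa_d$.
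\end{prop}

\begin{proof}
We may assume $\rho>0$. Let $\rho_0=1/(2d^3)$ and $q=(d-1)\rho_0$. We show in the Appendix that
\begin{equation}\label{gest}
g(1-\rho)\ge\rho\big(1-\sqrt{2d\rho}\big).
\end{equation}
Since $\sqrt{2d\rho_0}=1/d$, integration gives
$$
\int_{1-\rho_0}^{1-\rho}\frac{dr}{g(r)}\le\log\frac{\rho_0}\rho+2\log\frac d{d-1}.
$$
Also $1-(1-\rho_0)^{d-1}\ge q/(1+q)$. Lemmas~\ref{l:start} and~\ref{l:ode} now yield $\alpha_{1-\rho}\ge(d-1)\rho/\kappa$, where
$$
\kappa^{d-1}=\Big(\frac d{d-1}\Big)^{2(d-1)}(1+q)^{d-1}\Big(1+\frac1q\Big)\le e^2\,e^{2/27}\,(1+4d^2)<36d^2 .
$$
\end{proof}

\subsection{Proof of Theorem \ref{t:up}}

(i) {\it The lens.} Fix a smooth radial function $\chi\ge0$, $\chi\not\equiv0$, with compact support in $\inte B$. Fix a convex polytope $Q\subset\inte B$ containing this support in its interior. For a small $\delta>0$ consider the flow on $\R^d\times S$ given by
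$$
\dot x=w,\qquad\dot w=-\delta\big(\nabla\chi-\la\nabla\chi,w\ra w\big).
$$
Its trajectories are the light rays in a medium with refractive index $r(x)=e^{-\delta\chi(x)}\le1$. The flow is reversible. The divergence of $\dot w$ on $S$ equals $(d-1)\delta\la\nabla\chi,w\ra$, so the flow preserves the measure $r(x)^{d-1}dx\,dw$.

For small $\delta$ we have $\frac{d^2}{dt^2}|x|^2\ge1$, so every trajectory leaves $B$ in both directions of time. Its initial and final velocities $w^-(x,w)$ and $w^+(x,w)$ are smooth functions of the state. Hence
$$
V(x,w)=\tfrac12(w^-+w^+)\in B
$$
is a smooth first integral, and $V(x,-w)=-V(x,w)$.

Put $X(y)=\int\chi(y,z)\,dz$ for $y\in\R^{d-1}$. A ray arriving along the line $\{y\}\times\R$ has $w^+-w^-=-\delta(\nabla X(y),0)+O(\delta^2)$. On $\partial Q$ one has $|w-V|=\frac12|w^+-w^-|$, and each ray meeting $\inte Q$ crosses $\partial Q$ twice. By rotational symmetry,
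\begin{equation}\label{lens}
\int_{\partial Q}\int_S|w-V|^2|\la w,\nu\ra|\,dw\,dx
=\int\tfrac12|w^+-w^-|^2d\vartheta
=\frac{s_{d-1}}2\,\delta^2\int|\nabla X|^2dy+O(\delta^3).
\end{equation}

(ii) {\it The currents.} Keep $\delta$ fixed and take a small $\ve>0$. Choose a smooth partition of unity $\psi_1,\dots,\psi_M$ on $B$, with $\psi_i$ supported within distance $\ve$ of a point $V_i\in B$. Put $V_{-i}=-V_i$, $V_0=0$, and
$$
\theta_i(x,w)=\tfrac12\,r(x)^{d-1}\psi_i(V(x,w)),\qquad j_i(x)=\int_S\theta_i(x,w)\,w\,dw .
$$
The measures $\theta_i\,dx\,dw$ are invariant under the flow. Integrating the continuity equation over $w$ gives $\dv j_i=0$. Further, $\sum_i(\theta_i(x,w)+\theta_i(x,-w))=r(x)^{d-1}$, so $J(x)\in Z(r(x)B)$.

Take the standard triangulation of a fine cubical grid. The fluxes of $j_i$ out of the $d+1$ facets of a simplex sum to zero, so there is exactly one constant vector with the same fluxes. These vectors form a piecewise constant divergence-free field (the Raviart--Thomas interpolant). As the mesh tends to zero it converges to $j_i$ uniformly on $Q$, since the simplices have finitely many shapes.

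Intersect the simplices with $Q$, and let $J_P$ be the value of the interpolant on the cell $P$. Choose $x_P\in P$, taking $x_P\in\partial Q$ if $P$ meets $\partial Q$; we call such $P$ boundary cells. Since $0\in\inte Z$, for a fine enough mesh
\begin{equation}\label{mix}
(1-\ve)J_P=(1-\ve)J(x_P)+\ve J'_P\qquad\text{with}\quad J'_P\in\inte Z(r(x_P)B).
\end{equation}
Thus $(1-\ve)J_P\in\inte Z(r(x_P)B)$. We may also assume that $|V(x,w)-V(x_P,w)|\le\ve$ for $x\in P$.

For small $\delta$ we have $1-r(x)\le1/(2d^3)$. Use Proposition~\ref{p:lin} to modify the field $(1-\ve)J_P$ in every cell other than the boundary cells. For a fine enough mesh we obtain a piecewise constant divergence-free field in $Q$, with values in $Z$, that vanishes on interior cells of total volume at least
\begin{equation}\label{vol}
\frac{d-1}{\kappa_d}\int(1-r(x))\,dx-\ve=\frac{d-1}{\kappa_d}\,\delta\int X\,dy+O(\delta^2)-\ve .
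\end{equation}

(iii) {\it The colourings.} Give these cells the zero colouring. In each of the other cells, represent the value of the field in the form \eqref{Z} with $K=B$. In a boundary cell use the representation $\theta_i=(1-\ve)\theta_i(x_P,\cdot)+\ve\theta_i'$ provided by \eqref{mix}. Put $\theta_{-i}(w)=\theta_i(-w)$ and $\theta_0=1-\sum_{i\ne0}\theta_i$.

We use Lyapunov's convexity theorem in the following form \cite{DWW}. Let finitely many nonnegative functions $\theta_i$ on a finite nonatomic measure space have sum $1$. Then, for any finite list of integrable functions $f$, there is a partition into sets $E_i$ with $\int_{E_i}f=\int\theta_if$ for all $i$ and all $f$ in the list. Apply this on a hemisphere to the functions $f(w)$ and $f(-w)$, and extend the partition to an odd map $\ell$. We get a colouring with
$$
\int_{\{\ell=i\}}f\,dw=\int_S\theta_if\,dw,\qquad-M\le i\le M .
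$$
Our list consists of the coordinates of $w$ and the functions $|w-V_k|^2|\la w,\nu\ra|$, where $|k|\le M$ and $\nu$ is a facet normal of $Q$.

These colourings have the prescribed currents. In a boundary cell $r(x_P)=1$, and therefore
$$
\sum_{i=-M}^M\theta_i(w)\,|w-V_i|^2\le\big(|w-V(x,w)|+2\ve\big)^2+4\ve\qquad\text{for }x\in P .
$$
So the integral in \eqref{bdry} exceeds the left side of \eqref{lens} by at most $C\ve$, where $C$ depends only on $Q$. Take $\ve=\delta^3$. By \eqref{lens} and \eqref{vol}, Proposition~\ref{p:guide} gives a body $D_\delta\subset B$ with
\begin{equation}\label{final}
[D_\delta]\ge\frac{(d-1)\,\delta}{\kappa_db_d}\int X\,dy+O(\delta^2),\qquad
\F(D_\delta)\le\frac{(d+1)\,\delta^2}{8b_{d-1}}\int|\nabla X|^2dy+O(\delta^3).
\end{equation}

(iv) {\it The choice of the lens.} For a small $a$ we can choose $\delta=(1+o(1))\,a\kappa_db_d/\big((d-1)\int X\big)$ so that $[D_\delta]\ge a$. Shrinking $D_\delta$ towards the origin makes its normalized volume equal to $a$ and does not increase $\F$. Hence
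\begin{equation}\label{ratio}
\limsup_{a\to0}\frac{\Phi(a)}{a^2}\le\kappa_d^2\,\frac{(d+1)\,b_d^2}{8(d-1)^2\,b_{d-1}}\cdot\frac{\int|\nabla X|^2}{\big(\int X\big)^2}.
\end{equation}
The function $\chi_0=\frac2\pi(1-|x|^2)_+^{1/2}$ corresponds to $X_0=(1-|y|^2)_+$, for which
$$
\int X_0\,dy=\frac{2b_{d-1}}{d+1},\qquad\int|\nabla X_0|^2dy=\frac{4(d-1)b_{d-1}}{d+1}.
$$
Shrink the support of $\chi_0$ slightly by scaling, and convolve with a radial mollifier. This gives admissible functions $\chi$. The corresponding $X$ are scaled and mollified copies of $X_0$, so they converge to $X_0$ in $H^1(\R^{d-1})$. The right side of \eqref{ratio} then tends to $\kappa_d^2\gamma_d=(6d)^{4/(d-1)}\gamma_d$. Theorem~\ref{t:up} is proved. \qed

\begin{remark}
Inequality \eqref{OT} also holds for the scattering by the lens itself, since that scattering preserves $\mu$. For the lens, invariance of $r^{d-1}dx\,dw$ gives $b_{d-1}\int|n^+-n|\,d\mu\le\int_Br^{d-1}dx$. The computation \eqref{final}--\eqref{ratio}, with $1$ in place of $\kappa_d$, then shows that $\I^*(a)\le\gamma_da^2(1+o(1))$. Thus Theorem~\ref{t:low}(b) exceeds even the exact value of the bound in Theorem~\ref{t:old1}, asymptotically by a factor of at least $\big(\frac{2d-1}{2d-2}\big)^2$.
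\end{remark}

\section*{Appendix}

We prove \eqref{gest}. Let $r=1-\rho$, so that $1-r^2=(1+r)\rho$. For $\zeta>0$ one has $\sqrt{1-r^2+r^2\zeta^2}\le\zeta+(1-r^2)/(2\zeta)$, and hence
$$
G(r,\zeta)=\frac{(1-r^2)\,\zeta}{\sqrt{1-r^2+r^2\zeta^2}+r\zeta}
\ge\frac{\rho}{1+\rho/(2\zeta^2)}\ge\rho\Big(1-\min\Big\{1,\frac\rho{2\zeta^2}\Big\}\Big).
$$
Let $\zeta=|\la n,e_1\ra|$, with $n$ uniformly distributed on $S$. Then $\mathbb P(\zeta<x)\le\sqrt d\,x$ for all $x>0$. For $d=2$ this follows from $\frac2\pi\arcsin x\le x$ on $[0,1]$. For $d\ge3$ the density of $\zeta$ is at most
$$
\frac{2\,\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}\le\sqrt{\frac{2(d-1)}\pi}<\sqrt d .
$$
Therefore
$$
\mathbb E\min\Big\{1,\frac\rho{2\zeta^2}\Big\}=\int_0^1\mathbb P\Big(\zeta<\sqrt{\frac\rho{2t}}\Big)\,dt\le\sqrt{2d\rho},
$$
and \eqref{gest} follows.

\begin{thebibliography}{99}

\bibitem{ABS} O. Angel, K. Burdzy and S. Sheffield. {\it Deterministic approximations of random reflectors}. arXiv:1203.0801.

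\bibitem{BK} K. Burdzy and T. Kulczycki. {\it Invisibility via reflecting coating}. arXiv:1205.3735.

\bibitem{DWW} A. Dvoretzky, A. Wald and J. Wolfowitz. {\it Relations among certain ranges of vector measures}. Pacific J. Math. {\bf 1} (1951), 59--74.

\bibitem{Fal} K. J. Falconer. {\it Sets with prescribed projections and Nikodym sets}. Proc. London Math. Soc. (3) {\bf 53} (1986), 48--64.

\bibitem{KPP} R. Karasev, A. Petrunin and A. Plakhov. {\it An isoperimetric inequality for mean shadow}. arXiv:2606.10608.

\bibitem{Milton} G. W. Milton. {\it The Theory of Composites}. Cambridge University Press, 2002.

\bibitem{MS} S. M\"uller and V. \v Sver\'ak. {\it Convex integration for Lipschitz mappings and counterexamples to regularity}. Ann. of Math. {\bf 157} (2003), 715--742.

\bibitem{UMN} A. Plakhov. {\it Scattering in billiards and problems of Newtonian aerodynamics}. Russian Math. Surveys {\bf 64} (2009), 873--938.

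\bibitem{book} A. Plakhov. {\it Exterior Billiards}. Springer, 2012.

\bibitem{cam} A. Plakhov. {\it The problem of camouflaging via mirror reflections}. arXiv:1702.04199.

\bibitem{invis} A. Plakhov and V. Roshchina. {\it Invisibility in billiards}. Nonlinearity {\bf 24} (2011), 847--854.

\bibitem{PR} A. Plakhov and V. Roshchina. {\it The problem of optimal camouflaging}. arXiv:2401.08928.

\bibitem{Sch} R. Schneider. {\it Convex Bodies: The Brunn--Minkowski Theory}. 2nd ed., Cambridge University Press, 2014.

\bibitem{SW} C. G. Simader and W. von Wahl. {\it Introduction to the Cosserat problem}. Analysis {\bf 26} (2006), 1--7.

\bibitem{Sto} L. Stoyanov. {\it Santalo's formula and stability of trapping sets of positive measure}. J. Differential Equations {\bf 263} (2017), 2991--3008.

\end{thebibliography}

\end{document}
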